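\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\uB}{\overline{\mathcal{B}}}

\begin{document}

\title{The image of the Burau-Alexander 2-functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the Burau-Alexander $2$-functor of Cimasoni and Conway to a Lagrangian $2$-functor on all oriented tangles and cobordisms, and we determine its image on $1$-morphisms and on $2$-morphisms. We deduce the image of the Burau representation of string links. We also show that the Cimasoni-Turaev functor, in any number of variables, attains every Lagrangian relation between two objects joined by a tangle.
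\end{abstract}
\maketitle

\section{Introduction}

Burau's representation~\cite{Bur} assigns to a braid a matrix over $\Lambda=\Z[t^{\pm1}]$, and these matrices are unitary~\cite{Squ}. It has been extended in three steps. Le Dimet~\cite{LeD} and Kirk, Livingston and Wang~\cite{KLW} treated string links, at the cost of denominators. Cimasoni and Turaev~\cite{CT} reached all oriented tangles with a functor $\cF$ whose values are Lagrangian relations. Finally, Cimasoni and Conway~\cite{CC} retained the Alexander module $T$ of the tangle, in the form of a \emph{Lagrangian cospan} $H\to T\leftarrow H'$. Their main theorem extends this assignment to a weak $2$-functor $\cB$ on tangles and their cobordisms.

The Lagrangian condition is far from describing the values of $\cB$. For instance, the cospan $0\to\Lambda/(2t-1)\leftarrow0$ is Lagrangian, but it comes from no link. Our purpose is to replace this condition by ones that are necessary and sufficient, both for tangles and for cobordisms.

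A repair is needed first, because $\cB$ does not respect composition along the empty object (Remark~\ref{rem:empty}). We use the unreduced version $\uB$, which is sketched in~\cite[Section~5]{CC} without a Lagrangian structure. We show that it is Lagrangian for a suitable form (Theorem~\ref{thm:functor}), and it determines $\cB$. Its image is as follows.
\begin{enumerate}[(i)]
\item A cospan comes from a tangle if and only if it is \emph{admissible} (Theorem~\ref{thm:one}). This means that it reduces at $t=1$ to a matching of the endpoints, and that it is \emph{self-dual}, that is, it has the algebraic analogue of a Heegaard splitting.
\item A $2$-cospan comes from a cobordism between two given tangles if and only if it satisfies a condition at $t=1$ and one $3$-dimensional homology class vanishes (Theorem~\ref{thm:two}). This class depends on the tangles, and no criterion involving only their cospans exists (Remark~\ref{rem:trefoil}).
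\end{enumerate}
It follows from~(i) that the known restrictions on the Burau matrix of a string link are the only ones (Corollary~\ref{cor:string}). We also obtain a link of a kind whose existence is left open in~\cite{Kaw} (Remark~\ref{rem:Kaw}). For the functor $\cF$, we prove that there is no restriction at all beyond being Lagrangian, in any number of variables (Theorem~\ref{thm:full}). We do not determine the image of the braid groups, nor the multivariable cospans.

Some special cases and analogues are known. For knots, (i) is the classical realization of modules by Seifert matrices, see~\cite{Lev2}. Our algebraic step is a relative version of the algebraic transversality which Ranicki~\cite{Ran} uses to pass from Blanchfield forms to Seifert forms. For closed surfaces, (ii) is due to Kawauchi~\cite[Corollary~3.3]{Kaw}. The class in~(ii) is modeled on the homotopy invariants of colored links of Fenn, Rourke and Sanderson~\cite{FRS} and Nosaka~\cite{Nos}. It is close to the sharp obstruction of Kjuchukova and Orr~\cite{KO} to extending a quotient of a knot group over a connected surface in $B^4$; here we allow links and prescribe the module of the surface exactly. The analogue of Theorem~\ref{thm:full} for Fox colorings modulo an odd prime is due to Dymara, Januszkiewicz and Przytycki, see~\cite{Prz}. The way we put a form on relative homology is borrowed from Florens, Massuyeau and Serrano de Rodrigo~\cite{FMS}.

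Section~\ref{sec:alg} contains the algebra of self-dual maps. Section~\ref{sec:functor} constructs $\uB$ and defines admissible cospans. Sections~\ref{sec:one} and~\ref{sec:two} determine the image on $1$-morphisms and on $2$-morphisms, and Section~\ref{sec:multi} treats Lagrangian relations in several variables.

\section{Self-dual maps}\label{sec:alg}

In subsection~\ref{sub:def}, we define self-dual maps and Seifert triples. In subsection~\ref{sub:trans}, we show that each self-dual map comes from a Seifert triple. In subsection~\ref{sub:red}, we recover the skew-symmetric part of the triple from the reduction of the map at $t=1$.

\subsection{Definitions}\label{sub:def}

The ring $\Lambda$ carries the involution $\bar t=t^{-1}$, and $\Phi^*$ is the conjugate transpose of a matrix $\Phi$. Forms over $\Lambda$ are linear in the first variable and antilinear in the second. We write $A_\Z=A/(t-1)A$ for a module $A$, and $f_\Z$ for the map induced by a homomorphism $f$. Two homomorphisms with the same source are \emph{isomorphic} if they differ by an isomorphism of their targets.

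A form $\lambda$ is \emph{$t$-Hermitian} if $\lambda(y,x)=t\,\overline{\lambda(x,y)}$. Let $U(r)$ and $W(r)$ be the free modules with bases $u_1,\dots,u_r$ and $w_1,\dots,w_r$. We give $M(r)=U(r)\oplus W(r)$ the unimodular $t$-Hermitian form defined by
\[
\lambda(u_i,w_j)=\delta_{ij},\qquad\lambda(u_i,u_j)=\lambda(w_i,w_j)=0.
\]
A \emph{Lagrangian summand} is a submodule which is spanned by half of a basis and on which $\lambda$ vanishes. A homomorphism $M(r)\to A$ is \emph{self-dual} if it is isomorphic to the natural map
\begin{equation}\label{eq:sd}
M(r)\longrightarrow\bigl(M(r)\oplus M(k)\bigr)/\bigl(L+W(k)\bigr)
\end{equation}
for some $k\ge0$ and some Lagrangian summand $L$ of $M(r)\oplus M(k)=M(r+k)$. This condition is invariant under isometries of $M(r)$, so it makes sense for any source isometric to $M(r)$.

The kernel of a self-dual map is isotropic. Indeed, if $x,y$ lie in the kernel of~\eqref{eq:sd}, then $x+x'$ and $y+y'$ lie in $L$ for some $x',y'\in W(k)$, and $\lambda(x,y)=\lambda(x+x',y+y')=0$.

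Let $\Phi$ be a square matrix over $\Lambda$ of size $r+k$ with $\Phi=-t\Phi^*$. The elements $w_j-\sum_i\Phi_{ji}u_i$ span a Lagrangian summand of $M(r+k)$. We thus get a self-dual map $f_\Phi\colon M(r)\to A_\Phi$, where $A_\Phi$ has generators $u_1,\dots,u_{r+k},w_1,\dots,w_r$ and relations
\begin{equation}\label{eq:pres}
w_j=\sum_i\Phi_{ji}u_i\quad(1\le j\le r+k),\qquad\text{with $w_j=0$ for $j>r$.}
\end{equation}

A \emph{Seifert triple} $(E,\pi,V)$ consists of a finitely generated free abelian group $E$, a surjection $\pi\colon E\to\Z^r=\bigoplus_j\Z w_j$, and a bilinear form $V\colon E\times E\to\Z$. Set
\[
A_V=\bigl(\Lambda\otimes_\Z(E^*\oplus\Z^r)\bigr)\big/\bigl\langle\pi(x)-V(x,\cdot)+tV(\cdot,x):x\in E\bigr\rangle.
\]
Let $f_V\colon M(r)\to A_V$ send $w_j$ to $w_j$, and $u_j$ to the $j$-th coordinate of $\pi$, which is an element of $E^*$. In a basis of $E$ which $\pi$ maps to $w_1,\dots,w_r,0,\dots,0$, this is $f_\Phi$ for $\Phi=V-tV^T$. In particular, $f_V$ is self-dual. To \emph{stabilize} a triple is to take its orthogonal sum with $\bigl(\Z^2,0,\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\bigr)$. This does not change $f_V$ up to isomorphism.

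\subsection{Algebraic transversality}\label{sub:trans}

\begin{proposition}\label{prop:trans}
Every self-dual map is isomorphic to $f_V$ for some Seifert triple $(E,\pi,V)$.
\end{proposition}

\begin{proof}
It is enough to treat a quotient map $M\to M/L$, where $M=M(s)$ and $L$ is a Lagrangian summand. Indeed, if $s=r+k$ and $(E,\pi,V)$ yields this map, then following $\pi$ by the projection $\Z^s\to\Z^r$ kills $w_{r+1},\dots,w_s$ and yields~\eqref{eq:sd}.

We first construct the triple. Grade the abelian group $M=\bigoplus_pM_p$ by $\deg t^au_i=2a$ and $\deg t^aw_i=2a+1$. Let $\beta(x,y)\in\Z$ be the constant coefficient of $\lambda(x,y)$. Then $\beta$ is perfect on $M_p\times M_{p+1}$, vanishes on $M_p\times M_q$ for $q\ne p+1$, and satisfies
\begin{equation}\label{eq:beta}
\beta(y,x)=\beta(t^{-1}x,y).
\end{equation}
Since $\lambda$ is unimodular, $M$ has a basis $l_1,\dots,l_s,h_1,\dots,h_s$ such that the $l_i$ span $L$ and $\lambda(h_i,l_j)=\delta_{ij}$. After multiplying this basis by a power of $t$, we have $l_i\in M_{\ge3}$. Let $L_+$ be the $\Z$-span of the $t^al_i$ with $a\ge0$, and set
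\[
B=\{x\in M:\beta(x,L_+)=0\}=L\oplus\bigoplus_{a<0,\,i}\Z\,t^ah_i,\qquad Y_p=B\cap M_{\ge p}.
\]
We have $t^{-1}B\subset B$ and $\bigcup_at^aB=M$. Also $M_p\subset B$ for $p\le1$, so that
\[
M=M_{\ge2}+B,\qquad Y_1=M_1\oplus Y_2,\qquad Y_0=M_0\oplus Y_1.
\]
Put $E=Y_1/L_+$. This is a subgroup of $B/L_+$, which has the basis $t^al_i,t^ah_i$ with $a<0$. The exponents $a$ occurring in elements of $M_{\ge1}$ are bounded below, so $E$ is finitely generated and free. By~\eqref{eq:beta}, $\beta(L_+,B)=\beta(t^{-1}B,L_+)=0$. Hence $\beta$ induces a form $V$ on $E$. Let $\pi\colon E\to M_1=\Z^s$ take the component of degree one.

Next, we claim that $y\mapsto\beta(y,\cdot)$ induces an isomorphism $Y_0/t^{-1}L_+\cong E^*$. It is well defined by~\eqref{eq:beta}. Note that the same formula identifies $M_{\ge0}$ with the group of functionals on $M_{\ge1}$ which vanish in all large degrees. For $a\ge0$, let $c_{a,i}$ be the component of $t^ah_i$ in $M_{\ge2}$. It is congruent to $t^ah_i$ modulo $B$, and equal to it for large $a$. Thus
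\[
M_{\ge1}=Y_1\oplus\bigoplus_{a\ge0,\,i}\Z\,c_{a,i}.
\]
Extend a given functional on $E$ to $M_{\ge1}$ by zero on the $c_{a,i}$. The extension kills $t^al_i$ and $t^ah_i$ for large $a$, so it vanishes in large degrees. It is therefore $\beta(y,\cdot)$ for some $y\in M_{\ge0}$, and $y\in B$ since it kills $L_+$. This proves surjectivity. Now let $y\in Y_0$ satisfy $\beta(y,Y_1)=0$, and consider the finite sum $l=\sum\beta(y,c_{a,i})\,t^al_i\in L_+$. By~\eqref{eq:beta}, the functionals $\beta(t^{-1}l,\cdot)$ and $\beta(y,\cdot)$ agree on $Y_1$ and on each $c_{a,i}$. So $y=t^{-1}l$, which proves the claim.

It remains to compute $A_V$. Under the above isomorphism, $V(x,\cdot)$ corresponds to $x$, the functional $V(\cdot,x)$ to $t^{-1}(x-\pi(x))$, and the $j$-th coordinate of $\pi$ to $u_j$. The relations of $A_V$ with $x\in M_1$ identify $\Z^s$ with $M_1\subset Y_0$. Hence $A_V$ is the quotient of $\Lambda\otimes_\Z Y_0$ by $\Lambda\otimes_\Z t^{-1}L_+$ and by the image of
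\[
D\colon\Lambda\otimes_\Z Y_2\to\Lambda\otimes_\Z Y_0,\qquad D(1\otimes x)=1\otimes x-t\otimes t^{-1}x.
\]
After tensoring with $\Lambda$, the same formula maps the first of the exact sequences
\[
0\to Y_2\to M_{\ge2}\oplus B\to M\to0,\qquad0\to Y_0\to M_{\ge0}\oplus B\to M\to0
\]
to the second. On the right-hand terms it is injective, with cokernel $M$. On the middle terms its cokernel is $(\Lambda\otimes_{\Z[t]}M_{\ge0})\oplus(\Lambda\otimes_{\Z[t^{-1}]}B)=M\oplus M$. By the snake lemma, multiplication $\Lambda\otimes_\Z Y_0\to M$ identifies the cokernel of $D$ with $M$. It therefore identifies $A_V$ with $M/L$, and $f_V$ with the quotient map.
\end{proof}

\subsection{Reduction at $t=1$}\label{sub:red}

\begin{lemma}\label{lem:red}
Let $(E,\pi,V)$ and $(E',\pi',V')$ be Seifert triples such that $(f_V)_\Z$ and $(f_{V'})_\Z$ are isomorphic. Assume that $(f_V)_\Z$ and its restriction to $U(r)_\Z$ have torsion-free cokernels. Then, after stabilizations, there is an isomorphism $E\cong E'$ which takes $\pi$ to $\pi'$ and $V-V^T$ to $V'-V'^T$.
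\end{lemma}

\begin{proof}
Put $f=(f_V)_\Z$, $J=V-V^T$ and $K=\ker\pi$. Unimodular alternating forms over $\Z$ are sums of standard planes. So it suffices to show that $f$ determines $(E,\pi,J)$ up to unimodular orthogonal summands contained in $K$.

Identify $U=U(r)_\Z$ with the dual of $\Z^r$, and so with the annihilator of $K$ in $E^*$. The target of $f$ is $E^*/\{J(x,\cdot):x\in K\}$. The cokernels of $f|_U$ and of $f$ are those of the maps $K\to K^*$ and $E\to K^*$ given by $J$. As the first one is torsion-free, $K$ is the sum of its radical and of a unimodular form. The latter splits off $E$ orthogonally, and removing it does not change $f$. We may thus assume that $J$ vanishes on $K\times K$.

Now $x\mapsto J(x,\cdot)$ maps $K$ to $U$, with image $U'=U\cap\ker f$. The transpose of this map has the same cokernel as $f$, which is free, say of rank $c$. So $U'$ is a summand of $U$ and $K\cong\Z^c\oplus U'$. A section $\sigma$ of $\pi$ gives $E\cong\Z^c\oplus U'\oplus\Z^r$, and the only part of $J$ not yet determined is $J_0(w,w')=J(\sigma w,\sigma w')$.

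Changing $\sigma$ by $\alpha\colon\Z^r\to U'$ adds $\alpha(w)(w')-\alpha(w')(w)$ to $J_0$. Let $W'\subset\Z^r$ be the annihilator of $U'$. Every alternating form vanishing on $W'\times W'$ is of this type, so only the restriction of $J_0$ to $W'$ matters. For $w\in W'$, the functional $u=J(\sigma w,\cdot)$ lies in $U$ and satisfies $f(u)=f(w)$. This equation determines $u$ modulo $U'$, and hence determines $J_0(w,w')=u(w')$ for $w'\in W'$.
\end{proof}

\section{The unreduced 2-functor}\label{sec:functor}

We describe the modules attached to tangles and cobordisms in subsection~\ref{sub:marked}, and assemble them into a weak $2$-functor in subsection~\ref{sub:functor}. Admissible cospans are defined in subsection~\ref{sub:adm}.

\subsection{Marked modules}\label{sub:marked}

We use the two bicategories of~\cite{CC}. In the first, objects are finite sequences $\eps$ of signs, viewed as points in $D^2$. Its $1$-morphisms are oriented tangles in $D^2\times I$, and its $2$-morphisms are isotopy classes of oriented cobordisms in $D^2\times I^2$. In the second, objects are finitely generated $\Lambda$-modules with a non-degenerate skew-Hermitian form. Its $1$-morphisms are the \emph{Lagrangian cospans} $H\xrightarrow{i}T\xleftarrow{i'}H'$, those for which $\{(x,x'):i(x)=i'(x')\}$ is isotropic of half rank in $(-H)\oplus H'$. Its $2$-morphisms are isomorphism classes of \emph{$2$-cospans}, that is, of diagrams $T_1\to A\leftarrow T_2$ commuting with the maps from $H$ and $H'$. All compositions are pushouts, and a composite of Lagrangian cospans is Lagrangian~\cite[Proposition~2.6]{CC}.

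Let $Y$ be the exterior of an object, a tangle or a cobordism in $D^2\times I^k$, with $k=0,1,2$. Let $\phi\colon\pi_1(Y)\to\Z$ send oriented meridians to $1$, and let $\widehat Y$ be the associated $\Z$-covering. Put $z=(0,1)\in\partial D^2$, let $\widehat Z$ be the preimage of $z\times I^k$, and set $\cA(Y)=H_1(\widehat Y,\widehat Z)$. We also write $H_\eps$, $\cA(\tau)$ or $\cA(\Sigma)$ for this module. It has generators $[g]$ for $g\in\pi_1(Y)$ and relations $[gh]=[g]+t^{\phi(g)}[h]$. The formula $d[g]=(t^{\phi(g)}-1)/(t-1)$ defines a map $d\colon\cA(Y)\to\Lambda$ with kernel $H_1(\widehat Y)$. Moreover, $\cA(Y)_\Z=H_1(Y)$ is free on the meridians of the components.

Accordingly, a \emph{marking} of a finitely generated $\Lambda$-module $A$ consists of a homomorphism $d\colon A\to\Lambda$, surjective unless $A=0$, and of a $\Z$-basis of $A_\Z$ on which $d_\Z$ takes the value $1$. A \emph{morphism} of marked modules preserves $d$ and sends basis elements to basis elements. We write $A^0=\ker d$. The modules $\cA(Y)$ are marked, and inclusions induce morphisms.

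We draw tangles as seen from $z$, with $D^2\times\{0\}$ on top. The points are then numbered from left to right, and positive strands run downwards. By the Wirtinger presentation, $\cA(\tau)$ has one generator, or \emph{label}, for each arc of a diagram, and one relation for each crossing. A strand with label $y$, passing from right to left under a strand with label $x$ and sign $\pm1$, comes out with label
\begin{equation}\label{eq:wirt}
(1-t^{\pm1})x+t^{\pm1}y.
\end{equation}

\subsection{The weak 2-functor}\label{sub:functor}

The module $H_\eps$ is free on the labels $e_1,\dots,e_n$ of the points. Define a unimodular form on it by
\[
\lambda_\eps(e_i,e_j)=\begin{cases}1-t&\text{if $i<j$,}\\0&\text{if $i>j$,}\end{cases}
\qquad
\lambda_\eps(e_i,e_i)=\begin{cases}1&\text{if $\eps_i=+1$,}\\-t&\text{if $\eps_i=-1$.}\end{cases}
\]
Up to the factor $1-t^{-1}$, this is the equivariant intersection pairing of based loops~\cite{Tur}. One checks on the basis that
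\begin{equation}\label{eq:sym}
\lambda_\eps(x,y)-t\,\overline{\lambda_\eps(y,x)}=(1-t)\,d(x)\overline{d(y)}.
\end{equation}
Following~\cite{FMS}, we symmetrize it to the skew-Hermitian form
\[
\Omega_\eps(x,y)=(1-t^{-1})\bigl(\lambda_\eps(x,y)+t\,\overline{\lambda_\eps(y,x)}\bigr).
\]
It is non-degenerate, since at $t=1$ the second factor is diagonal with entries $2\eps_i$. Set $\uB(\eps)=(H_\eps,\Omega_\eps)$. For an $(\eps,\eps')$-tangle $\tau$ and a $(\tau_1,\tau_2)$-cobordism $\Sigma$, set
\[
\uB(\tau)=\bigl(H_\eps\to\cA(\tau)\leftarrow H_{\eps'}\bigr),\qquad\uB(\Sigma)=\bigl(\cA(\tau_1)\to\cA(\Sigma)\leftarrow\cA(\tau_2)\bigr).
\]

\begin{theorem}\label{thm:functor}
These assignments define a weak $2$-functor on the whole bicategory of oriented tangles, with values in the bicategory of Lagrangian cospans.
\end{theorem}

\begin{proof}
For functoriality we argue as in~\cite{CC}. Each of the three compositions glues two exteriors along a third one $Y$, possibly thickened. We have $H_0(\widehat Y,\widehat Z)=0$, even if $Y$ is the exterior of the empty set. By the Mayer-Vietoris sequence, $\cA$ therefore takes each gluing to a pushout. So $\uB$ preserves vertical composition, and inclusions induce isomorphisms of cospans $\uB(\tau_2)\circ\uB(\tau_1)\cong\uB(\tau_2\circ\tau_1)$, and likewise for horizontal composition of cobordisms. Products with $I$ are sent to identities, again up to isomorphisms induced by inclusion. An isomorphism of cospans defines an invertible $2$-morphism, and the associativity and identity isomorphisms of cospans, as well as the images of those of tangles, are of this type. Naturality and coherence then amount to equalities between homomorphisms defined on iterated pushouts. These hold because on each piece both sides are induced by inclusion.

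It suffices to check the Lagrangian condition for crossings, cups and caps. Let strand $i$ cross over strand $i+1$, and put $s=t^{\eps_i}$. The new labels in these positions are $a=(1-s)e_i+se_{i+1}$ and $b=e_i$. From $(1-s)\lambda_\eps(e_i,e_i)=1-t$ we get
\[
\lambda_\eps(a,b)=1-t,\qquad\lambda_\eps(b,a)=0,\qquad\lambda_\eps(a,a)=\lambda_\eps(e_{i+1},e_{i+1}).
\]
The pairings with the other $e_j$ are unchanged, as $d(a)=d(b)=1$. Thus braids preserve $\lambda$, and hence $\Omega$. For a cup or cap joining points $i$ and $i+1$, the relevant submodule is spanned by the diagonal on the other points and by $e_i-e_{i+1}$. The latter element is orthogonal, on both sides, to itself and to the other $e_j$. So this submodule is isotropic of half rank.
\end{proof}

\begin{remark}\label{rem:empty}
The diagrams $\cB(\tau)$ and $\cB(\Sigma)$ of~\cite{CC} are obtained from ours by replacing each module $A$ by $A^0$ and, if $\sum\eps_i=0$, dividing by the class of $\partial D^2$. Our results therefore describe the image of $\cB$ as well.

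However, Theorems~4.1 and~4.2 of~\cite{CC} need the sequences to be non-empty. The unknot is sent to $0\to0\leftarrow0$, while its composite with itself, the $2$-component unlink, is sent to $0\to\Lambda\leftarrow0$. No invertible $2$-cospan joins these two cospans, because the two legs of any composite $\Lambda\Rightarrow0\Rightarrow\Lambda$ land in complementary summands.
\end{remark}

\subsection{Admissible cospans}\label{sub:adm}

Let $\eps$ and $\eps'$ have lengths $n$ and $n'$ and the same sum; otherwise no tangle joins them. Put $\eta=(\eps_1,\dots,\eps_n,-\eps'_{n'},\dots,-\eps'_1)$, of length $2m$. Bending the lower ends upwards on the right turns $(\eps,\eps')$-tangles into $(\eta,\emptyset)$-tangles and identifies $H_\eps\oplus H_{\eps'}$ with $H_\eta$. A cospan from $H_\eps$ to $H_{\eps'}$ becomes a single map $j\colon H_\eta\to T$.

Let $\gamma\in H_\eta^0$ be the class of $\partial D^2$, the ordered product of the meridians raised to the powers $\eta_i$. A telescoping sum gives
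\begin{equation}\label{eq:gamma}
\lambda_\eta(\gamma,y)=\overline{d(y)}\qquad(y\in H_\eta).
\end{equation}
By~\eqref{eq:sym} and~\eqref{eq:gamma}, $\lambda_\eta$ induces a $t$-Hermitian form on $M_\eta=H_\eta^0/\Lambda\gamma$.

A braid from $\eta$ to a reordering of $\eta$ preserves $\lambda$, $\gamma$ and the marking, and induces a bijection on isotopy classes of tangles. So we may assume that $\eta=(+,-,\dots,+,-)$ is \emph{alternating}. Then $\gamma=\sum_{i=1}^m(e_{2i-1}-e_{2i})$. If $m\ge1$ and $r=m-1$, the elements
\begin{equation}\label{eq:basis}
u_i=e_{2i-1}-e_{2i},\qquad w_i=\sum_{p=i}^{r}(e_{2p}-e_{2p+1})\qquad(1\le i\le r)
\end{equation}
form a basis of $M_\eta$. Now $\lambda_\eta(e_p-e_{p+1},e_q)$ vanishes unless $q\in\{p,p+1\}$, in which case it equals $1$ for odd $p$ and $-t$ for even $p$. Hence~\eqref{eq:basis} is an isometry $M(r)\cong M_\eta$. If $m=0$, then $M_\eta=M(0)$.

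We call the cospan $j$ \emph{admissible} if $T$ has a marking for which $j$ is a morphism and the following conditions hold.
\begin{enumerate}
\item[(A1)] Each basis element of $T_\Z$ is the image either of none of the $e_i$, or of exactly two of them, with opposite signs in $\eta$.
\item[(A2)] We have $j(\gamma)=0$, and the induced map $M_\eta\to T^0$ is self-dual.
\end{enumerate}
For $m\ge1$, we have $H_\eta/\Lambda\gamma=\Lambda e_1\oplus M_\eta$ and $T=\Lambda j(e_1)\oplus T^0$. So the map in~(A2) determines $j$ up to isomorphism.

\section{The image on 1-morphisms}\label{sec:one}

We relate tangles to Seifert triples in subsection~\ref{sub:band}, prove the realization theorem in subsection~\ref{sub:real}, and specialize it to links and string links in subsection~\ref{sub:string}.

\subsection{Band diagrams}\label{sub:band}

Let $\eta$ be alternating of length $2r+2$, and let $N\ge\max(r,1)$. Mark $2N$ disjoint intervals, the \emph{feet}, on a horizontal line, and number them from left to right. Below the line, draw flat bands $b_1,\dots,b_N$ which join the feet in pairs and may cross each other and themselves. For $j\le r$, the left foot of $b_j$ must be foot $j$. For $r<p<2N$, join the right end of foot $p$ to the left end of foot $p+1$ by a short arc. These arcs and the edges of the bands form an $(\eta,\emptyset)$-tangle. Its endpoints are the ends of the first $r$ feet, the left end of foot $r+1$, and the right end of foot $2N$. We call this a \emph{band diagram}.

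Every $(\eta,\emptyset)$-tangle has one. Indeed, join the points $2i-1$ and $2i$ by a segment $a_i$. The resulting link bounds a connected oriented surface of positive genus which meets the boundary of the cylinder in $a_1,\dots,a_{r+1}$. This surface consists of a collar of $a_{r+1}$, one band from each other $a_i$ to this collar, and further bands with both feet on the collar. It remains to replace the full twists in the bands by curls.

Orient each band from its left foot to its right foot. Its \emph{outer} edge is the one starting at the left end of its left foot. Let $n_{ji}$ be the algebraic number of times that $b_j$ passes under $b_i$ from the inner to the outer side of $b_i$. The Seifert triple of the diagram is given by $E=\bigoplus_j\Z b_j$, by $V(b_j,b_i)=-n_{ij}$, and by $\pi(b_j)=w_j$, where $w_j=0$ for $j>r$.

\begin{lemma}\label{lem:band}
For the tangle $\tau$ of a band diagram, the map $M_\eta\to\cA(\tau)^0$ is isomorphic to $f_V$. Up to isomorphism, the triples of band diagrams are closed under stabilization and under adding a symmetric form to $V$.
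\end{lemma}

\begin{proof}
Let $\delta_i$ be the outer label of $b_i$ minus its inner label. By~\eqref{eq:wirt}, a strand passing under $b_i$ from the inner to the outer side gains $(1-t)\delta_i$. Both edges of a band gain the same amount, so each $\delta_i$ is constant along its band.

Let $x_p$ and $y_p$ be the labels at the left and right ends of foot $p$. Then $x_p-y_p$ is $\delta_i$ at the left foot of $b_i$ and $-\delta_i$ at its right foot. Also, $y_p-x_{p+1}$ is $e_{2p}-e_{2p+1}$ for $p\le r$, and is zero for $p>r$. So $\delta_i=u_i$ for $i\le r$, and all labels are expressed in terms of $e_1$, the $\delta_i$ and $w_1,\dots,w_r$. One relation is left for each band. If $b_j$ has feet $p<q$, it reads
\[
x_p-y_q=(t-1)\sum_in_{ji}\delta_i.
\]
Summing the differences along the line gives $x_p-y_q=w_j+\sum_ic_{ji}\delta_i$, where $c_{ji}$ counts the feet of $b_i$ between $p$ and $q$, the left one positively and the right one negatively. This is the algebraic number of times that $b_i$ crosses $b_j$, over or under, from the inner to the outer side. Thus $c_{ji}=n_{ij}-n_{ji}$, and the relation becomes $w_j=\sum_i(tn_{ji}-n_{ij})\delta_i$. This is~\eqref{eq:pres} for $\Phi=V-tV^T$.

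To stabilize, add on the far right two bands with interlaced feet and a single crossing. A curl in $b_j$ changes $n_{jj}$ by $\pm1$. A clasp between $b_i$ and $b_j$ changes $n_{ij}$ and $n_{ji}$ by the same amount $\pm1$. Both signs are available, and the other entries are unchanged.
\end{proof}

\subsection{The realization theorem}\label{sub:real}

\begin{theorem}\label{thm:one}
A cospan $H_\eps\to T\leftarrow H_{\eps'}$ is isomorphic to $\uB(\tau)$ for some $(\eps,\eps')$-tangle $\tau$ if and only if it is admissible.
\end{theorem}

\begin{proof}
Suppose first that $m\ge1$, and take $\eta$ alternating. The cospan of a tangle clearly satisfies~(A1). It satisfies~(A2) by Lemma~\ref{lem:band}, since $\gamma$ bounds a disk in the exterior.

Conversely, let $j$ be admissible, and let $f\colon M_\eta\to T^0$ be the induced map. By Proposition~\ref{prop:trans}, $f\cong f_V$ for a Seifert triple $(E,\pi,V)$. Choose any tangle whose arcs join the endpoints as prescribed by~(A1), with one closed component for each remaining basis element of $T_\Z$. Let $(E',\pi',V')$ be the triple of a band diagram for it. By construction, $(f_{V'})_\Z\cong f_\Z$.

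The group $(T^0)_\Z$ consists of the combinations of basis elements with coefficient sum zero. The images of $M(r)_\Z$ and of $U(r)_\Z$ in it are generated by differences of basis elements, so both cokernels are free. By Lemma~\ref{lem:red}, after stabilizations we can identify $(E,\pi)$ with $(E',\pi')$ in such a way that $V-V'$ is symmetric. By Lemma~\ref{lem:band}, $(E,\pi,V)$ is then the triple of a band diagram, whose tangle realizes $f$, and hence $j$.

Now let $m=0$. The module $T=0$ corresponds to the empty link. Every other link is the closure of a tangle with $\eta=(+,-)$ having the same module, and $M_\eta=0$ for this $\eta$. So the cospan of a link is admissible. If $T\ne0$ is admissible, choose $q\in T$ representing a basis element. As $d$ is onto, we can arrange that $d(q)=1$. Then $e_1,e_2\mapsto q$ is admissible for $\eta=(+,-)$, and the closure of a tangle realizing it has module $T$.
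\end{proof}

In particular, admissible cospans are Lagrangian and closed under composition. They span a sub-bicategory in which $\uB$ takes its values and attains every $1$-morphism up to isomorphism.

\subsection{Links and string links}\label{sub:string}

\begin{remark}\label{rem:Kaw}
Apply the theorem to $T=\Lambda\oplus A$. A module $A$ is the Alexander module of a $c$-component link if and only if $A_\Z\cong\Z^{c-1}$ and $A$ is presented by a matrix with $\Phi=-t\Phi^*$. Kawauchi~\cite[Example~4.4]{Kaw} records as unknown whether $t-1$ can fail to be injective on the maximal finite submodule of such a module. It can. Take the row $v=(2,t-1)$ and $\Phi=(1-t)v^*v$. Then $A=\Lambda^2/(1-t)\mathfrak mv$, where $\mathfrak m$ is the ideal generated by $2$ and $t-1$. This is the module of a $3$-component link, and $(1-t)v$ generates a copy of $\Lambda/\mathfrak m$ in it.
\end{remark}

Let $\Lambda_S$ be obtained from $\Lambda$ by inverting the set $S$ of polynomials with value $\pm1$ at $t=1$. If $\tau$ is an oriented string link, both legs $i,i'$ of $\uB(\tau)$ become isomorphisms over $\Lambda_S$, because the inclusions are homology equivalences~\cite[Section~2]{KLW}. The \emph{Burau matrix} of $\tau$ is $i'^{-1}i$.

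\begin{corollary}\label{cor:string}
Let $\eps$ and $\eps'$ have length $n\ge1$. A linear map $g\colon\Lambda_S\otimes H_\eps\to\Lambda_S\otimes H_{\eps'}$ is the Burau matrix of an oriented string link if and only if it preserves $\lambda$ and $d$, and its value at $t=1$ is a permutation matrix.
\end{corollary}

\begin{proof}
Let $G=\{(x,-gx)\}\subset\Lambda_S\otimes H_\eta$. If $d(x)=d(x')$ and $d(y)=d(y')$, the definition of $\lambda$ gives
\[
\lambda_\eta\bigl((x,-x'),(y,-y')\bigr)=\lambda_\eps(x,y)-\lambda_{\eps'}(x',y').
\]
So $g$ preserves $d$ and $\lambda$ if and only if $G$ lies in $\ker d$ and is isotropic. The conditions are thus necessary, since the kernel of a self-dual map is isotropic.

Assume that they hold. At $t=1$ the form $\lambda_\eps$ is diagonal with entries $\eps_i$, so the permutation matches the points of $\eta$ in pairs of opposite signs. Being an isotropic summand of half rank, $G$ is its own annihilator, and it contains $\gamma$ by~\eqref{eq:gamma}. Apply a braid to make $\eta$ alternating, with pairs $\{1,2n\}$ and $\{2p,2p+1\}$ for $p\le r=n-1$. Then $G/\Lambda_S\gamma$ is a summand of rank $r$ of $\Lambda_S\otimes M(r)$, and it reduces to $W(r)_\Z$ at $t=1$. As $t-1$ lies in the Jacobson radical of $\Lambda_S$, it projects isomorphically onto $\Lambda_S\otimes W(r)$. It is therefore spanned by elements $w_j-\sum_i\Psi_{ji}u_i$, and isotropy means that $\Psi=-t\Psi^*$.

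Choose $c=\bar c\in S$ such that $c\Psi$ has entries in $\Lambda$. Then $c\Psi=P-tP^*$, where $P$ is the part of $c\Psi$ of degree at most zero. The matrix
\[
\Phi=\begin{pmatrix}0&-P&I\\tP^*&0&cI\\-tI&-tcI&0\end{pmatrix}
\]
of size $3r$ satisfies $\Phi=-t\Phi^*$. If $u,y,y'$ are the three blocks of generators, the relations~\eqref{eq:pres} are $w=-Py+y'$, $cy'=-tP^*u$ and $cy=-u$. Over $\Lambda_S$, they eliminate $y,y'$ and leave $w=\Psi u$. Hence the map
\[
j\colon H_\eta\longrightarrow\Lambda e_1\oplus M(r)\xrightarrow{\ \mathrm{id}\oplus f_\Phi\ }\Lambda\oplus A_\Phi=T
\]
becomes surjective over $\Lambda_S$, with kernel $G$. In particular, $T_\Z$ is free on the $n$ pairs, so $j$ is admissible. A tangle realizing it is a string link with Burau matrix $g$.
\end{proof}

\section{The image on 2-morphisms}\label{sec:two}

Fix two $(\eps,\eps')$-tangles $\tau_1$ and $\tau_2$. All cobordisms between them have the same boundary, an oriented link $L$ in $S^3=\partial(D^2\times I^2)$. By the Mayer-Vietoris sequence, $\cA(L)$ is the pushout of $\cA(\tau_1)$ and $\cA(\tau_2)$ over $H_\eps\oplus H_{\eps'}$. A $2$-cospan from $\uB(\tau_1)$ to $\uB(\tau_2)$ is therefore the same as a homomorphism $f\colon\cA(L)\to A$, and $\uB(\Sigma)$ corresponds to the map $\cA(L)\to\cA(\Sigma)$ induced by inclusion. We define an obstruction in subsection~\ref{sub:obs} and prove that it is complete in subsection~\ref{sub:two}.

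\subsection{The obstruction}\label{sub:obs}

Let $A$ be a marked module. Let $Q=Q(A)$ be the set of $x\in A$ such that $d(x)=1$ and $x$ represents a basis element of $A_\Z$. It is closed under $x\triangleright y=(1-t)x+ty$. Define
\[
\Gamma=\langle\,x\in Q\mid xyx^{-1}=x\triangleright y\,\rangle.
\]
The formula $x\mapsto(x,t)$ defines a homomorphism $\Gamma\to A\rtimes\langle t\rangle$. So $Q$ embeds in $\Gamma$, as a union of conjugacy classes.

\begin{lemma}\label{lem:Q}
The elements of $Q$ representing a given basis element form a coset of $(t-1)A^0$, and a single conjugacy class of $\Gamma$. The set $Q$ generates the module $A$. If $A=\cA(\Sigma)$, each element of $Q$ is the class of a meridian.
\end{lemma}

\begin{proof}
We may assume that $A\neq 0$. Then $A\cong\Lambda\oplus A^0$, which gives the statement on cosets. The differences $x-x'$ of elements of $Q$ thus include $(t-1)A^0$ and generate $(A^0)_\Z$. So they generate $A^0$ as an abelian group, and $Q$ generates $A$. Conjugation by $xx'^{-1}$ adds $(1-t)(x-x')$, so each coset is one conjugacy class. Finally, if $x$ is a meridian of $\Sigma$ and $\phi(g)=0$, then $[gxg^{-1}]=[x]+(1-t)[g]$, and these classes $[g]$ exhaust $\cA(\Sigma)^0$.
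\end{proof}

For each basis element $b$, choose a representative $q_b\in Q$. Let $Z_b$ be its centralizer in $\Gamma$, and let $C_b=Z_b/\langle q_b\rangle$. By the lemma, $H_1(\Gamma)$ is free on the $q_b$, so $Z_b\cong C_b\times\langle q_b\rangle$. Attach $BC_b\times D^2$ to the classifying space $B\Gamma$ along $BC_b\times S^1\simeq BZ_b\to B\Gamma$, and set
\[
K(A)=B\Gamma\cup\bigsqcup_bBC_b\times D^2.
\]
Its homology is that of a mapping cone of bar complexes, defined algebraically in terms of $A$.

\begin{lemma}\label{lem:conn}
The space $K(A)$ is $2$-connected.
\end{lemma}

\begin{proof}
It is simply connected because the $q_b$ normally generate $\Gamma$. The boundary map $H_2(K(A),B\Gamma)\to H_1(\Gamma)$ is an isomorphism, so it remains to see that $H_2(\Gamma)\to H_2(K(A))$ vanishes. The presentation complex of $\Gamma$ has one square for each pair $(x,y)$, with cellular boundary $y-x\triangleright y$. Its $2$-cycles are thus the $1$-cycles of the graph with vertex set $Q$ and one edge from $y$ to $x\triangleright y$ for each pair. These are generated by closed paths based at the $q_b$. The squares along such a path form a torus, whose two generators are $q_b$ and an element of $Z_b$. These tori generate $H_2(\Gamma)$, and each one bounds in $BC_b\times D^2$.
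\end{proof}

Let $X$ be an oriented link in $S^3$ or a properly embedded oriented surface in $B^4$, and let $f\colon\cA(X)\to A$ be a morphism of marked modules. The group of the exterior has a Wirtinger presentation. Sending each meridian $x$ to $f[x]\in Q$ therefore defines a homomorphism to $\Gamma$, and so a map from the exterior to $B\Gamma$. Consider the normal circle bundle of a component of $X$ whose meridian is sent to $b$. The fiber is central in its fundamental group. So the map on this bundle has a unique lift to the covering $BZ_b$ of $B\Gamma$ which sends the fiber to $q_b$. The composite to $BC_b$ kills the fiber, and so extends over the disk bundle, uniquely up to homotopy.

We obtain a map from $S^3$ or $B^4$ to $K(A)$. It is well defined up to homotopy, and compatible with restriction to the boundary. For the link $L$, let
\[
\theta(L,f)\in H_3(K(A))
\]
be the image of the fundamental class of $S^3$.

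\subsection{Realizing 2-cospans}\label{sub:two}

\begin{theorem}\label{thm:two}
A $2$-cospan $f\colon\cA(L)\to A$ is isomorphic to $\uB(\Sigma)$ for some $(\tau_1,\tau_2)$-cobordism $\Sigma$ if and only if $A$ is finitely generated and has a marking for which $f$ is a morphism and $\theta(L,f)=0$.
\end{theorem}

\begin{proof}
If $A=\cA(\Sigma)$, the map $S^3\to K(A)$ extends over $B^4$, so $\theta(L,f)=0$.

Conversely, assume that $\theta(L,f)=0$. By Lemma~\ref{lem:conn} and the Hurewicz theorem, the map $S^3\to K(A)$ extends over $B^4$. The $S^1$-coordinate of the lifts to $BC_b\times S^1$ frames $L$, and we can take the map to preserve the $D^2$-coordinate on $L\times D^2$. Make the extension transverse to each $BC_b\times\{0\}$, relative to $S^3$. The preimage is an oriented surface $\Sigma$ with boundary $L$. Its complement maps to a space which deformation retracts onto $B\Gamma$, and meridians are sent into $Q$. Composing with $\Gamma\to A\rtimes\langle t\rangle$ gives a crossed homomorphism to $A$, that is, a morphism $F\colon\cA(\Sigma)\to A$. It extends $f$.

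We now modify $\Sigma$ in its interior until $F$ is an isomorphism. Adding a split unknotted sphere adds a free summand to $\cA(\Sigma)$, whose generator can be sent to any element of $Q$. By Lemma~\ref{lem:Q}, finitely many spheres make $F$ surjective.

Next, let $x$ and $y$ be two based meridians of $\Sigma$. Attaching an oriented tube along the arc formed by their tails adds exactly the relation $x=y$ to the group of the exterior~\cite{Boy}. By Lemma~\ref{lem:Q}, we can therefore divide $\cA(\Sigma)$ by $q-q'$ whenever $q,q'\in Q(\cA(\Sigma))$ satisfy $F(q)=F(q')$. As $F$ is onto, it maps each coset of that lemma onto a coset. So two components sent to the same basis element of $A_\Z$ can be joined by such a tube. After finitely many steps, $F_\Z$ is an isomorphism.

Any $\kappa\in\ker F$ now satisfies $d(\kappa)=0$ and vanishes in $\cA(\Sigma)_\Z$. So if $q$ lies in $Q(\cA(\Sigma))$, then $q+\kappa$ does too, and one more tube kills $\kappa$. Since $\Lambda$ is Noetherian, finitely many tubes make $F$ injective.
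\end{proof}

If $L$ is empty, the class $\theta$ vanishes, and we recover Kawauchi's description of the modules of closed surfaces~\cite[Corollary~3.3]{Kaw}.

\begin{remark}\label{rem:trefoil}
No condition on the modules alone can replace the vanishing of $\theta$. A trefoil and its mirror image have isomorphic cospans, and the identity $2$-cospan of the trefoil is realized. Suppose that a cobordism $\Sigma$ from the trefoil to its mirror image had both legs invertible. The double cover of $S^3\times I$ branched along $\Sigma$ would have first homology $\cA(\Sigma)^0/(1+t)=\Z/3$. It would be a bordism from $L(3,1)$ to $-L(3,1)$ in which both ends induce isomorphisms on $H_1$. This is impossible, because automorphisms of $\Z/3$ act trivially on $H_3(\Z/3)=\Z/3$, so that the two ends give opposite generators.
\end{remark}

\section{Lagrangian relations in several variables}\label{sec:multi}

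We end with the functor $\cF$ of~\cite{CT}, for which a direct construction works with any number $\mu\ge1$ of colors. Points and components now carry colors in $\{1,\dots,\mu\}$, and a meridian of color $i$ is sent to $t_i$. Hats denote the resulting $\Z^\mu$-coverings.

For a colored sequence $c$, the module $\cF(c)$ is $H_1(\widehat D_c)$ with its equivariant intersection form. Here $D_c$ is the punctured disk, capped off if its boundary has trivial monodromy. A \emph{Lagrangian relation} is a submodule of $(-\cF(c))\oplus\cF(c')$ equal to its annihilator. For a colored tangle $\tau$, the pairs $(y,y')$ such that $y'-y$ is torsion in the homology of the covering of the exterior form a Lagrangian relation $\cF(\tau)$~\cite{CT}. A $(c,c')$-tangle exists exactly when each color has the same signed count in $c$ and in $c'$.

\begin{theorem}\label{thm:full}
If there is a colored $(c,c')$-tangle, then every Lagrangian relation from $\cF(c)$ to $\cF(c')$ equals $\cF(\tau)$ for some colored $(c,c')$-tangle $\tau$.
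\end{theorem}

\begin{proof}
Let $N$ be a Lagrangian relation, with generators $(y_j,y'_j)$ for $1\le j\le k$. Let $P$ be the boundary of the cylinder, punctured at the points of $c$ and $c'$. Representing $y_j$ and $y'_j$ by cycles over the two punctured disks, we get classes $x_j=y'_j-y_j\in H_1(\widehat P)$ whose equivariant intersection numbers all vanish. It suffices to find a tangle $\tau$ in which each $x_j$ becomes torsion. Indeed, we then have $N\subset\cF(\tau)$, and taking annihilators gives equality.

We may assume that $\widehat P$ is connected. To achieve this, add two nearby punctures of each color, with opposite signs and away from the cycles, and join each such pair by a short arc at the end of the construction. Each $x_j$ is then represented by a single closed curve. Choose a framed link $J=J_1\cup\dots\cup J_k$ in a collar $P\times I$ of the boundary $P\times\{0\}$, with closed lifts $\widehat J_j$ representing $x_j$. Let $\ell_j$ and $m_j$ be the longitude and the meridian of $\widehat J_j$.

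For disjoint $1$-cycles $\alpha,\alpha'$ in $\widehat P\times I$, let $\operatorname{lk}(\alpha,\alpha')$ be the intersection number of $\alpha'$ with the $2$-chain swept out by pushing $\alpha$ to level $0$. In the covering of the complement of $J$, with suitably oriented meridians, this chain gives
\[
\ell_j=x_j+\sum_ia_{ji}m_i,\qquad a_{ji}=\sum_{g\in\Z^\mu}\operatorname{lk}(\ell_j,g\widehat J_i)\,g.
\]
Up to sign, $\operatorname{lk}(\alpha,\alpha')-\operatorname{lk}(\alpha',\alpha)$ is the intersection number of the projections to $\widehat P$. So the matrix $(a_{ji})$ is Hermitian.

We adjust it by clasps, as in~\cite{Lev1}. Clasping $J_j$ with $J_i$ along a path of suitable monodromy adds $\pm g$ to $a_{ji}$ and $\pm g^{-1}$ to $a_{ij}$, for any prescribed $g$; here $i=j$ is allowed. Changing the framing adds any integer to $a_{jj}$. These moves preserve the classes $x_j$, and they allow us to make the matrix zero. Then $\ell_j=x_j$.

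Now replace each $J_j$ by two copies which are parallel for the framing, oppositely oriented, and of color $1$. Their contributions to the monodromy cancel outside a tubular neighborhood of $J$, so the covering is unchanged there. Inside this neighborhood, the longitude commutes with a meridian of one copy, which gives $(t_1-1)\ell_j=0$. Let $\tau$ consist of these copies, the vertical strands of the collar, and any colored tangle with the required ends in the remaining ball. Then $(t_1-1)x_j=0$ in the covering of the exterior of $\tau$, for every $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Boy} J.~Boyle, \emph{Classifying 1-handles attached to knotted surfaces}, Trans. Amer. Math. Soc. 306 (1988), 475--487.

\bibitem{Bur} W.~Burau, \emph{\"Uber Zopfgruppen und gleichsinnig verdrillte Verkettungen}, Abh. Math. Sem. Univ. Hamburg 11 (1935), 179--186.

\bibitem{CC} D.~Cimasoni and A.~Conway, \emph{A Burau-Alexander 2-functor on tangles}, arXiv:1606.05166.

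\bibitem{CT} D.~Cimasoni and V.~Turaev, \emph{A Lagrangian representation of tangles}, Topology 44 (2005), 747--767.

\bibitem{FRS} R.~Fenn, C.~Rourke and B.~Sanderson, \emph{The rack space}, Trans. Amer. Math. Soc. 359 (2007), 701--740.

\bibitem{FMS} V.~Florens, G.~Massuyeau and J.~Serrano de Rodrigo, \emph{A functorial extension of the Magnus representation to the category of three-dimensional cobordisms}, arXiv:1604.06905.

\bibitem{Kaw} A.~Kawauchi, \emph{The first Alexander $\Z[\Z]$-modules of surface-links and of virtual links}, Geom. Topol. Monogr. 14 (2008), 353--371.

\bibitem{KLW} P.~Kirk, C.~Livingston and Z.~Wang, \emph{The Gassner representation for string links}, Commun. Contemp. Math. 3 (2001), 87--136.

\bibitem{KO} A.~Kjuchukova and K.~E. Orr, \emph{Extending quotients of knot groups over surfaces in $B^4$}, arXiv:2604.00460.

\bibitem{LeD} J.-Y. Le Dimet, \emph{Enlacements d'intervalles et repr\'esentation de Gassner}, Comment. Math. Helv. 67 (1992), 306--315.

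\bibitem{Lev1} J.~Levine, \emph{A characterization of knot polynomials}, Topology 4 (1965), 135--141.

\bibitem{Lev2} J.~Levine, \emph{Knot modules. I}, Trans. Amer. Math. Soc. 229 (1977), 1--50.

\bibitem{Nos} T.~Nosaka, \emph{Homotopical interpretation of link invariants from finite quandles}, arXiv:1210.6528.

\bibitem{Prz} J.~H. Przytycki, \emph{From 3-moves to Lagrangian tangles and cubic skein modules}, arXiv:math/0405248.

\bibitem{Ran} A.~Ranicki, \emph{Blanchfield and Seifert algebra in high dimensional knot theory}, arXiv:math/0212187.

\bibitem{Squ} C.~Squier, \emph{The Burau representation is unitary}, Proc. Amer. Math. Soc. 90 (1984), 199--202.

\bibitem{Tur} V.~Turaev, \emph{Intersections of loops in two-dimensional manifolds}, Mat. Sb. 106 (1978), 566--588.

\end{thebibliography}

\end{document}
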